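\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\nn}{\mathfrak n}
\newcommand{\step}{$\blacktriangleright$\ }
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Intersection problems in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Semigroup Intersection problem ($\SI$) asks whether two finitely generated subsemigroups of a group have a common element. Dong solved it in $2$-step nilpotent groups, and the case of general nilpotent groups remained open. We prove two results:
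\begin{itemize}[leftmargin=6mm]
\item $\SI$ is undecidable in a $3$-step nilpotent subgroup of $UT_8(\Z)$, even when one of the two semigroups is fixed and cyclic.
\item $\SI$ is decidable in every finitely generated \emph{virtually} $2$-step nilpotent group.
\end{itemize}
It follows that, for $G$ finitely generated and either linear or elementary amenable, $\SI(G^3)$ is decidable if and only if $G$ is virtually $2$-step nilpotent. We also prove undecidability for two semigroups of unitriangular matrices with two generators each.
\end{abstract}

\maketitle

Two of the earliest undecidable problems in algebra appear in a 1947 paper of Markov \cite{Markov}. One is membership in a semigroup of integer matrices. The other, a matrix version of Post's Correspondence Problem \cite{Post}, is the subject of this paper. Fix a finitely generated group $G$, and write $S^+$ for the set of non-empty products of elements of $S\subseteq G$.

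\textbf{Semigroup Intersection problem ($\SI(G)$)}
\begin{itemize}[leftmargin=18mm]
\item[Input:] Two finite sets $S,T\subset G$ (given as words, or as matrices).
\item[Output:] Decide whether $S^+\cap T^+\ne\emptyset$.
\end{itemize}
The special case $T=\{e\}$ is the \emph{Identity Problem}. We refer to the surveys \cite{DongSurvey,Lohrey} for these problems and their relatives.

For finitely generated nilpotent groups, the status of the neighbouring problems is known.
\begin{itemize}[leftmargin=8mm]
\item Subgroup Membership is decidable \cite{Malcev}, and so is the Identity Problem \cite{Shafrir,BCM}.
\item Submonoid Membership and Rational Subset Membership are undecidable in large direct powers of the Heisenberg group $H_3(\Z)$ \cite{Romankov,KLZ}. Both are decidable in $H_3(\Z)$ itself \cite{COSW,Bodart}.
\end{itemize}
Semigroup Intersection behaves differently from the last two. Dong proved that it is decidable in \emph{all} $2$-step nilpotent groups \cite{DongInt}, including those where membership is undecidable. The reason is that the problem is homogeneous: powers of solutions are solutions. In particular one cannot ask that a generator be used exactly once, which is how the reductions from Hilbert's tenth problem get started. To our knowledge, Dong's theorem is the best result so far on the following question.

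\begin{quote}
\textbf{Question.} Is Semigroup Intersection decidable in every finitely generated nilpotent group?
\end{quote}

Our approach has parallels with Bodart's work on membership \cite{Bodart}. There, linear forms which are non-negative on the generators confine almost all letters of a word to a face of a polytope. Rewriting the word as a product of conjugates then moves the problem into a smaller group \cite[\S2]{Bodart}. In $H_3(\Z)$, words which stay away from the faces can be rearranged to adjust their area \cite[\S3]{Bodart}.

\medskip

In the first part of the paper, we run a similar argument in Schreier graphs. This extends Dong's theorem to finite extensions. (For us, ``$2$-step'' includes abelian.)

\begin{customthm}{\ref{thm:dec}}
Let $G$ be finitely generated and virtually $2$-step nilpotent. Given finite sets $S_1,\ldots,S_r\subset G$, one can decide whether $S_1^+\cap\ldots\cap S_r^+\ne\emptyset$.
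\end{customthm}

The algorithm follows the scheme of Dong's, which discards generators by linear programming. Passing to finite extensions does need an argument: the analogous step fails in general for Submonoid Membership \cite{DongLamp}.

\medskip

The second part concerns the Engel group $E\simeq\Z^3\rtimes\Z$, which is $3$-step nilpotent. Here a face can contain a generator and exclude all of its other conjugates. Such a face restricts \emph{where} a letter is used, and so acts as a zero test. This gives a negative answer to the question.

\begin{customthm}{\ref{thm:undec}}
Semigroup Intersection is undecidable in $E^3$, and in a $3$-step nilpotent subgroup of $UT_8(\Z)$. More precisely, each of these groups contains an element $g$ and a finite set $S_0$ such that no algorithm decides, given $h$, whether $(S_0\cup\{h\})^+$ contains a positive power of $g$.
\end{customthm}

\begin{rem*}
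With $e$ in place of $g$, this would be an instance of the Identity Problem, hence decidable.
\end{rem*}

Together, the two theorems give a classification.

\begin{customthm}{\ref{thm:class}}
Let $G$ be a finitely generated group which is linear or elementary amenable. The following are equivalent:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $\SI(G^n)$ is decidable for every $n\ge1$.
\item $\SI(G^3)$ is decidable.
\item $G$ is virtually $2$-step nilpotent.
\end{enumerate}
\end{customthm}

Finally, if we allow a larger step, then two generators on each side are enough.

\begin{customthm}{\ref{thm:two}}
There exists $d$ such that both of the following are undecidable, given $A_1,A_2,B_1,B_2\in UT_d(\Z)$:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item whether $\{A_1,A_2\}^+\cap\{B_1,B_2\}^+\ne\emptyset$,
\item whether $w(A_1,A_2)=w(B_1,B_2)$ for some non-empty positive word $w$.
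\end{enumerate}
\end{customthm}

Problem (b) is Post's Correspondence Problem with two pairs. It is decidable when the $A_i,B_i$ lie in a free monoid \cite{EKR}. In nilpotent groups, the version of Post's problem where $w$ may use inverses is decidable too \cite{MNU}.

\section{Background on semigroups, walks and counters}

\subsection{Going to subquotients}

We will move undecidability from a quotient of a subgroup to the ambient group, using the following lemma.

\begin{lem}\label{lem:lift}
Let $H$ be a finitely generated nilpotent group and $\varphi\colon H\to Q$ be onto. Fix a finite symmetric generating set $K\ni e$ of $\ker\varphi$. Consider a finite set $S\subset Q$ and an element $g\in Q$ of infinite order, with lifts $\tilde S\subset H$ and $\tilde g\in H$. Then
\[ S^+\cap\{g\}^+\ne\emptyset \iff (\tilde S\cup K)^+\cap\{\tilde g\}^+\ne\emptyset. \]
\end{lem}
\begin{proof}
The set $K$ exists because subgroups of $H$ are finitely generated. If $g^k\in S^+$, then $\tilde g^k\in\tilde S^+\ker\varphi\subseteq(\tilde S\cup K)^+$. Conversely, if $\tilde g^k\in(\tilde S\cup K)^+$ with $k\ge1$, then $g^k\in S^+\cup\{e\}$, and $g^k\ne e$.
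\end{proof}

\subsection{Circulations}

Let $\Gamma$ be a finite directed graph with a base vertex. Multiple edges, and edges from a vertex to itself, are allowed.

$\star$ A \emph{loop} is a non-empty directed walk from the base vertex to itself.

$\star$ The graph is \emph{trim} if every edge, and every vertex other than the base vertex, lies on a loop. To \emph{trim} a graph is to delete the edges and vertices which violate this condition.

$\star$ A \emph{circulation} assigns a rational weight to each edge, so that incoming and outgoing weights have the same sum at each vertex. Circulations form the vector space $H_1(\Gamma,\Q)$. A circulation is \emph{positive} if all its weights are strictly positive.

$\star$ A loop $c$ defines a circulation $[c]$, which counts how many times each edge is used.

\begin{lem}\label{lem:euler}
Let $\Gamma$ be trim with at least one edge, and let $\lambda$ be a positive circulation. There exist loops $c_1,\ldots,c_m$ such that the $[c_j]$ span $H_1(\Gamma,\Q)$ and $\sum_j[c_j]$ is a positive integer multiple of $\lambda$.
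\end{lem}
\begin{proof}
Take a basis $\mu_1,\ldots,\mu_b$ of $H_1(\Gamma,\Q)$ with integer weights. For a suitable integer $k\ge1$, the $2b$ circulations $k\lambda\pm\mu_i$ are positive and integral. They span $H_1(\Gamma,\Q)$ and add up to $2bk\lambda$. As $\Gamma$ is strongly connected, each of them comes from a loop by Euler's theorem.
\end{proof}

\subsection{Counters with equality tests}\label{ssec:counters}

We work with three counters $\mathbf v=(v_0,v_1,v_2)\in\Z^3$. They may be negative, and they can only be tested for equality with a constant.

$\star$ An \emph{instruction} is a triple $I=(J,\mathbf c,\mathbf d)$ with $J\subseteq\{0,1,2\}$, $\mathbf c\in\Z^J$ and $\mathbf d\in\Z^3$. It is \emph{enabled} at $\mathbf v$ if $v_j=c_j$ for all $j\in J$, and it leads to $\mathbf v+\mathbf d$.

$\star$ A \emph{return} is a non-empty sequence of instructions leading from $\zero$ to $\zero$, in which each instruction is enabled at the moment it is applied.

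Our source of undecidability is a theorem of Conway.

\begin{thm}[\cite{Conway}]\label{thm:conway}
There exist integers $m\ge1$ and $a_i,b_i$ $(0\le i<m)$ with the following properties. The formula
\[ f(mq+i)=a_iq+b_i \]
defines a map $f\colon\Z_{>0}\to\Z_{>0}$, and the set $\mathcal H=\{n\mid \exists k\ge0,\ f^k(n)=1\}$ is undecidable.
\end{thm}

Let us recall where $f$ comes from. Take a deterministic two-counter machine with undecidable halting problem \cite{Minsky}, which empties its counters before halting. Encode the state $\sigma$ with counter values $x,y$ as $p_\sigma2^x3^y$. Here $p_\sigma=1$ for the halting state, and the other $p_\sigma$ are distinct primes $\ge5$. One step of the machine multiplies the code by a rational number, which only depends on the code modulo $m=6\prod_\sigma p_\sigma$.

For $n\ge1$, let $\mathcal I_n$ be the following set of $3m+8$ instructions, where $i$ ranges over $0\le i<m$. The counter $v_0$ holds a state. An entry $\sigma\to\sigma'$ means that the instruction tests $v_0=\sigma$ and adds $\sigma'-\sigma$ to $v_0$.
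\[
\begin{array}{c|c|c|c}
 & \text{state} & \text{other test} & \text{added to }(v_1,v_2)\\ \hline
(1) & 0\to1 & & (n,0)\\
(2) & 1\to4+i & & (0,0)\\
(3) & 4+i\to4+i & & (-m,a_i)\\
(4) & 4+i\to2 & v_1=i & (-i,b_i)\\
(5) & 2\to2 & & (1,-1)\\
(6) & 2\to1 & v_2=0 & (0,0)\\
(7) & 1\to3 & v_1=1 & (-1,0)\\
(8) & 3\to3 & & (0,0)\\
(9) & 3\to3 & v_1=0 & (0,0)\\
(10) & 3\to3 & v_2=0 & (0,0)\\
(11) & 3\to0 & & (0,0)
\end{array}
\]
Only instruction (1) depends on $n$.

\begin{prop}\label{prop:return}
The set $\mathcal I_n$ admits a return if and only if $n\in\mathcal H$. In that case, there exist $k\ge1$ and a return which tests the counters $v_0,v_1,v_2$ exactly $3k$, $k$ and $k$ times respectively.
\end{prop}
\begin{proof}
\step Start from $(1,N,0)$ with $N\ge1$, and apply (2) for some $i$. The only way out of state $4+i$ is to apply (3) some number $q$ of times, and then (4). The test in (4) holds if and only if $N=mq+i$. Exactly one pair $(i,q)$ works, and it leads to $(2,0,f(N))$. Similarly, the only way out of state $2$ is to apply (5) exactly $f(N)$ times and then (6). This leads to $(1,f(N),0)$.

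\step A return must start with (1), and must use (7) to get back to state $0$. Until the first use of (7), its successive visits to state $1$ are $(1,n,0)$, $(1,f(n),0)$, and so on. Since (7) tests $v_1=1$, we get $n\in\mathcal H$. Conversely, if $n\in\mathcal H$, then we can reach $(1,1,0)$, then $(3,0,0)$ by (7), and finally $\zero$ by (11).

\step Suppose that this last return tests the counters $N_0,N_1,N_2$ times, and take $k\ge\max_jN_j$. Instructions (8), (9) and (10) are enabled at $(3,0,0)$ and do not move. We insert $k-N_1$ copies of (9), $k-N_2$ copies of (10), and $k-N_0+N_1+N_2$ copies of (8). The numbers of tests become $3k,k,k$.
\end{proof}

\section{Descent along faces in step two}

\subsection{Background on $2$-step nilpotent groups}\label{ssec:twostep}

Let $G$ be finitely generated and virtually $2$-step nilpotent. Fix a torsion-free $2$-step nilpotent subgroup $N$ of finite index. By the Mal'cev correspondence \cite[Chapter 6]{Segal}, we may view $N$ as a subset of a finite-dimensional rational Lie algebra $\nn$. Brackets in $\nn$ are central, the inverse of $u\in N$ is $-u$, and products are given by
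\begin{equation}\label{eq:bch}
u_1u_2\ldots u_\ell=\sum_iu_i+\frac12\sum_{i<j}[u_i,u_j].
\end{equation}
In particular $u^k=ku$.

Given a finite set $S\subset G$, the \emph{Schreier graph} has vertex set $N\backslash G$, base vertex $N$, and an edge $Ng\to Ngs$ labeled by $s$ for each coset $Ng$ and each $s\in S$. We write $\bar c$ for the product of the labels along a walk $c$, where an edge crossed backwards contributes the inverse of its label. The values $\bar c$ of loops are exactly the elements of $S^+\cap N$. As $G$ is fixed, Schreier rewriting allows us to compute this graph, and the coordinates of $\bar c\in\nn$ for any closed walk $c$ at the base vertex.

Let $\Gamma$ be a trim subgraph. A spanning tree gives a free basis $\gamma_1,\ldots,\gamma_b$ of the fundamental group of $\Gamma$, hence a basis $[\gamma_1],\ldots,[\gamma_b]$ of $H_1(\Gamma,\Q)$. We define a linear map and a central subspace by
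\[ L_\Gamma\colon H_1(\Gamma,\Q)\to\nn,\quad[\gamma_i]\mapsto\bar\gamma_i,
\qquad\qquad W_\Gamma=\operatorname{span}_\Q\big\{[\bar\gamma_i,\bar\gamma_j]\big\}. \]
Writing a loop $c$ of $\Gamma$ as a word in the $\gamma_i^{\pm1}$, Equation \eqref{eq:bch} gives
\begin{equation}\label{eq:linear}
\bar c\in L_\Gamma([c])+W_\Gamma.
\end{equation}

\subsection{Positive circulations}

We prove a converse to \eqref{eq:linear}, up to scaling. As in \cite{DongInt} and \cite[\S3]{Bodart}, we adjust the central part by exchanging blocks of letters.

\begin{prop}\label{prop:saturate}
Let $\Gamma$ be a trim subgraph with at least one edge, $\lambda$ a positive circulation on $\Gamma$, and $v\in L_\Gamma(\lambda)+W_\Gamma$. Then some positive integer multiple of $v$ is the value of a loop of $\Gamma$.
\end{prop}
\begin{proof}
Take $c_1,\ldots,c_m$ from Lemma \ref{lem:euler}, and let $u_j=\bar c_j$. After multiplying $\lambda$ and $v$ by a positive integer, we may assume $\lambda=\sum_j[c_j]$. By \eqref{eq:linear}, we then have $v-\sum_ju_j\in W_\Gamma$.

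\step Since the $[c_j]$ span $H_1(\Gamma,\Q)$, each $\bar\gamma_i$ is a linear combination of the $u_j$ modulo the central subspace $W_\Gamma$. Hence the brackets $[u_i,u_j]$ span $W_\Gamma$. Using antisymmetry, we can write
\[ v=\sum_ju_j+\sum_{i\ne j}a_{ij}[u_i,u_j]\qquad\text{with }a_{ij}\in\Q_{\ge0}. \]

\step Let $k$ be a large integer such that all $ka_{ij}$ are integers. The words $c_j^{\,k}c_i^{\,2ka_{ij}}$, for $i\ne j$, have total length $O(k)$ over the alphabet $\{c_1,\ldots,c_m\}$. We can therefore find a word $w$ which contains them as disjoint factors, and in which each letter occurs exactly $k^2$ times.

Let $w^R$ be the mirror image of $w$ over this alphabet. Reversing a product changes the sign of the second sum in \eqref{eq:bch}, so this sum vanishes on palindromes. Thus $ww^R$ has value $2k^2\sum_ju_j$.

\step Inside $w$, replace each chosen factor $c_j^{\,k}c_i^{\,2ka_{ij}}$ by $c_i^{\,2ka_{ij}}c_j^{\,k}$, and leave $w^R$ unchanged. By \eqref{eq:bch}, each replacement adds $2k^2a_{ij}[u_i,u_j]$ to the value. We get a loop with value $2k^2v$.
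\end{proof}

\subsection{Proof of Theorem \ref*{thm:dec}}

\begin{thm}\label{thm:dec}
Let $G$ be finitely generated and virtually $2$-step nilpotent. Given finite sets $S_1,\ldots,S_r\subset G$, one can decide whether $S_1^+\cap\ldots\cap S_r^+\ne\emptyset$.
\end{thm}
\begin{proof}
A \emph{solution} is a tuple of loops $(c_1,\ldots,c_r)$, with $c_i$ in the Schreier graph of $S_i$, such that $\bar c_1=\ldots=\bar c_r$. Every element of $G$ has a positive power in $N$, so the intersection is non-empty if and only if a solution exists.

The algorithm maintains trim subgraphs $\Gamma_1,\ldots,\Gamma_r$ such that every solution has $c_i$ inside $\Gamma_i$ for all $i$. It starts from the trimmed Schreier graphs. At each round, we compute the rational polyhedral cone
\[ \mathcal C=\big\{(v,\lambda_1,\ldots,\lambda_r)\;\big|\;\forall i,\ \lambda_i\in H_1(\Gamma_i,\Q),\ \lambda_i\ge0,\ v\in L_{\Gamma_i}(\lambda_i)+W_{\Gamma_i}\big\}. \]
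By \eqref{eq:linear}, each solution gives a point $(\bar c_1,[c_1],\ldots,[c_r])\in\mathcal C$. Linear programming tells us which of the following cases is the first to apply.
\begin{enumerate}[leftmargin=8mm,label=(\arabic*)]
\item \emph{Some $\Gamma_i$ has no edge.} There is no solution, and we answer ``No''.
\item \emph{Some edge of some $\Gamma_i$ has weight zero on all of $\mathcal C$.} No solution uses this edge. We delete it, trim $\Gamma_i$, and start a new round.
\item \emph{Each edge has positive weight at some point of $\mathcal C$.} Adding up such points gives a point $(v,\lambda_1,\ldots,\lambda_r)\in\mathcal C$ with every $\lambda_i$ positive. Proposition \ref{prop:saturate} provides integers $k_i\ge1$ with $k_iv\in S_i^+$. Then $k_1\cdots k_r\,v$ belongs to every $S_i^+$, and we answer ``Yes''.
\end{enumerate}
Case (2) removes an edge, so the algorithm terminates.
\end{proof}

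\begin{rem}
Restricting to a face in Case (2) may shrink the commutator space $W_{\Gamma_i}$. This resembles the dimension gain of \cite{Bodart}. It creates new linear equations, which is why several rounds can be needed.
\end{rem}

\section{Zero tests in step three}

\subsection{The Engel group}

Let $P\le\Z[X]$ be the additive group with basis $X^2$, $2X+1$, $2$. It is invariant under $p(X)\mapsto p(X\pm1)$. We use the following model of the Engel group:
\[ E=P\rtimes\Z,\qquad(p,d)\,(p',d')=\big(p(X)+p'(X+d),\;d+d'\big). \]
It is generated by the \emph{shift} $s=(0,1)$ and the \emph{test} $t=(X^2,0)$. Taking the commutator with $s$ maps $X^2\mapsto2X+1\mapsto2\mapsto0$, so $E$ is the filiform $3$-step nilpotent group of \cite{Bodart}. Longer products are given by
\begin{equation}\label{eq:engel}
(p_1,d_1)\cdots(p_\ell,d_\ell)=\Big(\sum_{k=1}^\ell p_k(X+d_1+\ldots+d_{k-1}),\;\sum_{k=1}^\ell d_k\Big).
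\end{equation}

\begin{quote}
\textbf{Geometric picture.} The conjugates $s^kts^{-k}=((X+k)^2,0)$ lie on a parabola in $P$. The linear form $p\mapsto p(0)$ is non-negative on all of them, and vanishes only for $k=0$. So the ray through $t$ is a face of the cone they span. If a product of conjugates of $t$ lies in this face, then every test was made at $k=0$. This is a discrete form of the rigidity of abnormal curves in Engel structures \cite{BryantHsu}. The same positivity is used in \cite{BodartGeod} to estimate word lengths.
\end{quote}

\subsection{Proof of Theorem \ref*{thm:undec}}

We use one copy of $E$ for each counter. To an instruction $I=(J,\mathbf c,\mathbf d)$, we associate $h_I=(h_{I,0},h_{I,1},h_{I,2})\in E^3$, where
\[ h_{I,j}=\begin{cases}\big((X-c_j)^2,\,d_j\big)=s^{-c_j}\,t\,s^{c_j+d_j}&\text{if }j\in J,\\ (0,d_j)=s^{d_j}&\text{otherwise.}\end{cases} \]
The tests are recorded in the group element and only checked at the end. Lohrey, Steinberg and Zetzsche use a device of this kind in $\Z\wr\Z$ \cite{LSZ}, where infinitely many coordinates are available. Here a sum of squares lets a single coordinate record all the tests.

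We say that an element $(p_j,d_j)_{j=0,1,2}$ of $E^3$ is \emph{flat} if $d_0=d_1=d_2=0$ and $p_0(0)+p_1(0)+p_2(0)=0$.

\begin{lem}\label{lem:flat}
A non-empty sequence of instructions $I_1,\ldots,I_\ell$ is a return if and only if $h_{I_1}\cdots h_{I_\ell}$ is flat. In that case $h_{I_1}\cdots h_{I_\ell}=(t^{N_0},t^{N_1},t^{N_2})$, where $N_j$ is the number of tests on the counter $v_j$.
\end{lem}
\begin{proof}
Write $I_k=(J_k,\mathbf c_k,\mathbf d_k)$, and let $\mathbf v_k=\mathbf d_1+\ldots+\mathbf d_k$, with $\mathbf v_0=\zero$. By \eqref{eq:engel}, the $j$-th component of the product is $(p_j,v_{\ell,j})$, where
\[ p_j(X)=\sum_{k\,:\,j\in J_k}\big(X+v_{k-1,j}-c_{k,j}\big)^2. \]
So $\sum_jp_j(0)$ is a sum of squares. It vanishes if and only if $v_{k-1,j}=c_{k,j}$ whenever $j\in J_k$, that is, if and only if each $I_k$ is enabled at $\mathbf v_{k-1}$. In that case $p_j=N_jX^2$. The other condition for flatness is $\mathbf v_\ell=\zero$.
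\end{proof}

\begin{thm}\label{thm:undec}
Semigroup Intersection is undecidable in $E^3$, and in a $3$-step nilpotent subgroup of $UT_8(\Z)$. More precisely, each of these groups contains an element $g$ and a finite set $S_0$ such that no algorithm decides, given $h$, whether $(S_0\cup\{h\})^+$ contains a positive power of $g$.
\end{thm}
\begin{proof}
Let $g=(t^3,t,t)$ and $S(n)=\{h_I\mid I\in\mathcal I_n\}$. Only one element of $S(n)$ depends on $n$, and it is computable from $n$.

\step We claim that $S(n)^+$ meets $\{g\}^+$ if and only if $n\in\mathcal H$. If $n\in\mathcal H$, then Proposition \ref{prop:return} and Lemma \ref{lem:flat} give a product equal to $(t^{3k},t^k,t^k)=g^k$. Conversely, all powers of $g$ are flat. If $S(n)^+$ contains any flat element, then $\mathcal I_n$ admits a return, hence $n\in\mathcal H$. By Theorem \ref{thm:conway}, this proves the statement for $E^3$.

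\step The group $E^3$ acts on the right on $\Z^3\times\Z$ by
\[ (\mathbf x,w)\cdot(p_j,d_j)_j=\Big(\mathbf x+\mathbf d,\;w+\sum_jp_j(x_j)\Big). \]
The stabilizer of the origin is exactly the set of flat elements. Encode $(\mathbf x,w)$ as the row vector
\[ (1,\,x_0,\,x_1,\,x_2,\,x_0^2,\,x_1^2,\,x_2^2,\,w). \]
An element of $E^3$ adds to each entry an integer combination of the earlier entries. As these row vectors span $\Q^8$, we get a homomorphism $\rho\colon E^3\to UT_8(\Z)$, whose image is $3$-step nilpotent.

If $n\in\mathcal H$, then $\rho(S(n))^+$ meets $\{\rho(g)\}^+$. Conversely, suppose $\rho(u)=\rho(g)^k$ with $u\in S(n)^+$. Then $u$ fixes the origin, so $u$ is flat and $n\in\mathcal H$.
\end{proof}

\begin{rem}
By Lemma \ref{lem:lift}, Semigroup Intersection is also undecidable in the free nilpotent groups of step $\ge3$ and rank $\ge6$, since they map onto $E^3$.
\end{rem}

\subsection{Proof of Theorem \ref*{thm:class}}

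We first check that the Engel group is involved in every torsion-free nilpotent group of step at least $3$. This is probably well known.

\begin{lem}\label{lem:subquot}
Let $N$ be a finitely generated torsion-free nilpotent group which is not $2$-step nilpotent. Then some subgroup of $N$ maps onto $E$.
\end{lem}
\begin{proof}
Let $\nn$ be the rational Lie algebra of $N$. Recall that $N\le\exp\nn$, and that every element of $\exp\nn$ has a positive power in $N$. The lower central series satisfies $\gamma_3(\nn)\ne\gamma_4(\nn)$. Let $\mathfrak q$ be the quotient of $\nn$ by a hyperplane of $\gamma_3(\nn)$ containing $\gamma_4(\nn)$. Then $\gamma_3(\mathfrak q)$ is a central line.

\step There exist $\sigma,\tau\in\mathfrak q$ with $[\sigma,[\sigma,\tau]]\ne0$. Otherwise the trilinear map $[u,[v,w]]$ would be alternating, and the Jacobi identity would give $3[u,[v,w]]=0$ for all $u,v,w$.

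As $\gamma_3(\mathfrak q)$ is a line, we can subtract a multiple of $\sigma$ from $\tau$ to ensure $[\tau,[\sigma,\tau]]=0$. After multiplying $\sigma$ and $\tau$ by a positive integer, both $\exp\sigma$ and $\exp\tau$ lie in the image of $N$.

\step The span $\mathfrak a$ of $\tau$, $[\sigma,\tau]$ and $[\sigma,[\sigma,\tau]]$ is an abelian subalgebra. Conjugation by $\exp\sigma$ acts on $\exp\mathfrak a\simeq\mathfrak a$ as $U=e^{\operatorname{ad}\sigma}$, with $(U-1)^2\tau\ne0$ and $(U-1)^3=0$. Therefore $\tau$, $(U-1)\tau$ and $(U-1)^2\tau$ form a basis of a lattice invariant under $U^{\pm1}$. Non-trivial powers of $\exp\sigma$ act non-trivially on this lattice, so they do not belong to it. It follows that $s\mapsto\exp\sigma$ and $t\mapsto\exp\tau$ define an isomorphism from $E$ to $\langle\exp\sigma,\exp\tau\rangle$. The preimage of this group in $N$ is the required subgroup.
\end{proof}

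\begin{thm}\label{thm:class}
Let $G$ be a finitely generated group which is linear or elementary amenable. The following are equivalent:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $\SI(G^n)$ is decidable for every $n\ge1$.
\item $\SI(G^3)$ is decidable.
\item $G$ is virtually $2$-step nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:dec} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. Suppose that (c) fails.

\step Assume that $G$ is virtually nilpotent. Lemma \ref{lem:subquot} applies to a torsion-free nilpotent subgroup of finite index. Hence a finitely generated nilpotent subgroup of $G^3$ maps onto $E^3$. The element $g=(t^3,t,t)$ has infinite order, so $\SI(G^3)$ is undecidable by Theorem \ref{thm:undec} and Lemma \ref{lem:lift}.

\step Assume that $G$ is not virtually nilpotent. Then $G$ contains a free semigroup on two generators $x,y$. This is due to Chou \cite{Chou} for elementary amenable groups, and follows from Tits \cite{Tits} and Rosenblatt \cite{Rosenblatt} for linear groups. We conclude with Markov's argument. Given pairs of words $(u_i,v_i)_{1\le i\le\ell}$ over $\{x,y\}$, consider
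\[ S=\{(x^iy,\,u_i,\,e)\mid1\le i\le\ell\},\qquad T=\{(x^iy,\,v_i,\,e)\mid1\le i\le\ell\}. \]
The first component of a product determines its sequence of indices. Thus $S^+\cap T^+\ne\emptyset$ if and only if this instance of Post's Correspondence Problem has a solution, which is undecidable \cite{Post}.
\end{proof}

\subsection{Semigroups with two generators}

The usual way to reduce a matrix problem to two generators involves a permutation matrix, which is not available in $UT_d(\Z)$. We use another sum of squares instead.

\begin{thm}\label{thm:two}
There exists $d$ such that both of the following are undecidable, given $A_1,A_2,B_1,B_2\in UT_d(\Z)$:
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item whether $\{A_1,A_2\}^+\cap\{B_1,B_2\}^+\ne\emptyset$,
\item whether $w(A_1,A_2)=w(B_1,B_2)$ for some non-empty positive word $w$.
\end{enumerate}
\end{thm}
\begin{proof}
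List the instructions of $\mathcal I_n$ as $I_k=(J_k,\mathbf c_k,\mathbf d_k)$ for $1\le k\le M=3m+8$. The polynomial
\[ \Phi_k(\mathbf x)=\sum_{j\in J_k}(x_j-c_{k,j})^2 \]
vanishes exactly where $I_k$ is enabled. The proof has four steps:
\begin{enumerate}[leftmargin=8mm,label=(\arabic*)]
\item We encode the instructions as closed paths on two letters $a,b$.
\item We make $a,b$ act on $\Q^6$, so that the words fixing the origin are the encodings of returns.
\item We linearize this action.
\item We turn the fixed point condition into an intersection.
\end{enumerate}
Throughout, words act on the right.

(1) Let $a$ and $b$ act on $\Z^2$ by
\[ (y,z)\cdot a=(y+1,\,z),\qquad(y,z)\cdot b=(y-1,\,z+y). \]
Note that $b$ preserves $z+\frac12y(y+1)$. For $1\le k\le M$, consider the word
\[ \omega_k=a^k\,b^{2k+1}\,a^{k+1}. \]
Starting from the origin, it follows the axis $z=0$ up to $(k,0)$. It then follows the parabola $z=\frac12k(k+1)-\frac12y(y+1)$ to $(-k-1,0)$, and comes back to the origin along the axis. The $M$ parabolic arcs are pairwise disjoint, and they meet the axis only at their endpoints.

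Let $\Delta$ be the finite labeled graph formed by these $M$ paths. Its only vertices with two outgoing edges are the points $(k,0)$ with $1\le k<M$. Hence the loops of $\Delta$ at the origin are labeled exactly by the non-empty products of the $\omega_k$.

(2) Let $V_a$ and $V_b$ be the sets of vertices of $\Delta$ with an outgoing edge labeled $a$ and $b$ respectively. Define
\[ R_a(y,z)=\prod_{(y',z')\in V_a}\big((y-y')^2+(z-z')^2\big), \]
and define $R_b$ from $V_b$ in the same way. By interpolation, choose $\chi_k\in\Q[y,z]$ equal to $1$ at $(k,0)$ and to $0$ on the rest of $V_b$. We extend the action to $\Q^2\times\Q^3\times\Q$ by
\begin{align*}
(y,z,\mathbf x,w)\cdot a&=\big(y+1,\;z,\;\mathbf x,\;w+R_a\big),\\
(y,z,\mathbf x,w)\cdot b&=\Big(y-1,\;z+y,\;\mathbf x+\sum_k\chi_k\mathbf d_k,\;w+R_b+\sum_k\chi_k^2\,\Phi_k(\mathbf x)\Big),
\end{align*}
where $R_a$, $R_b$ and $\chi_k$ are evaluated at $(y,z)$. Along the path $\omega_k$, only the first letter $b$ can change $(\mathbf x,w)$, and we get
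\begin{equation}\label{eq:code}
(0,0,\mathbf x,w)\cdot\omega_k=\big(0,\,0,\,\mathbf x+\mathbf d_k,\,w+\Phi_k(\mathbf x)\big).
\end{equation}

Suppose that a non-empty word fixes the origin of $\Q^6$. Every term added to the last coordinate is non-negative, so all these terms vanish. The vanishing of $R_a$ and $R_b$ means that $(y,z)$ follows a loop of $\Delta$, hence the word is $\omega_{k_1}\cdots\omega_{k_\ell}$. By \eqref{eq:code}, such a word fixes the origin if and only if $I_{k_1},\ldots,I_{k_\ell}$ is a return. By Proposition \ref{prop:return}, some non-empty word fixes the origin if and only if $n\in\mathcal H$.

(3) Both maps add to each variable a polynomial in the earlier variables, whose degree is bounded independently of $n$. Choose positive integer weights for $y,z,x_0,x_1,x_2,w$ in this order, independently of $n$. We take them increasing, and so that each variable is heavier than every monomial added to it. Composing a monomial with $a$ or $b$ then gives the same monomial plus lighter ones.

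Let $\Psi\colon\Q^6\to\Q^{d-1}$ list all monomials which are no heavier than $w$, as a row vector sorted by increasing weight. The integer $d$ does not depend on $n$. We can compute $M_a,M_b\in UT_{d-1}(\Q)$ such that
\[ \Psi(\zeta\cdot a)=\Psi(\zeta)M_a\quad\text{and}\quad\Psi(\zeta\cdot b)=\Psi(\zeta)M_b\qquad\text{for all }\zeta\in\Q^6. \]
The map $\Psi$ is injective, and sends the origin to $\xi=(1,0,\ldots,0)$. Therefore some element of $\{M_a,M_b\}^+$ fixes $\xi$ if and only if $n\in\mathcal H$.

Let $\kappa$ be a common denominator of all the entries, and $D=\operatorname{diag}(1,\kappa,\kappa^2,\ldots)$. Then $D^{-1}M_aD$ and $D^{-1}M_bD$ are integral, and $\xi D=\xi$. So we may assume $M_a,M_b\in UT_{d-1}(\Z)$.

(4) Consider the two homomorphisms $\alpha,\beta\colon UT_{d-1}(\Z)\to UT_d(\Z)$ given by
\[ \alpha(C)=\begin{pmatrix}1&0\\0&C\end{pmatrix},\qquad\beta(C)=\begin{pmatrix}1&\xi C-\xi\\0&C\end{pmatrix}. \]
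We have $\alpha(C)=\beta(C')$ if and only if $C=C'$ and $\xi C=\xi$. Let $A_1,A_2$ be the images of $M_a,M_b$ under $\alpha$, and $B_1,B_2$ their images under $\beta$. Then each of (a) and (b) holds if and only if $n\in\mathcal H$.
\end{proof}

\section{Further questions and remarks}

Our results decide the status of $\SI(UT_n(\Z))$ for $n\le3$ and for $n\ge8$. They leave a few small cases open.

\begin{quote}
\textbf{Question A.} Is Semigroup Intersection decidable
\begin{enumerate}[leftmargin=8mm]
\item in $UT_n(\Z)$ for $4\le n\le7$?
\item in $E^2$?
\item in nilpotent groups, when $|S|=2$ and $|T|=1$?
\end{enumerate}
\end{quote}

\step In $E^3$, one factor holds the state and the other two hold the counters. A positive answer to Question A.2 would show that $G^3$ cannot be replaced by $G^2$ in Theorem \ref{thm:class}.

\step A single copy of $E$ suffices for the \emph{Context-Free Membership problem} \cite{Lohrey}, which asks whether a given element is the value of a word in a given context-free language. The state is kept in the non-terminals, and the two counters are written on either side of them.

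More precisely, the map $(p,d)^\dagger=(p(X-d),-d)$ is an anti-automorphism of $E$. For each instruction $I\colon\sigma\to\sigma'$ of types (1)--(7), we take the rule
\[ Y_\sigma\to h_{I,1}\;Y_{\sigma'}\;h_{I,2}^\dagger, \]
and we add the rule $Y_3\to e$. A derivation from $Y_0$ is a sequence of instructions with matching states, from $0$ to $3$. Let $(p_j,d_j)$ be the product of the $h_{I,j}$ along this sequence, for $j=1,2$. The derived word has value
\[ (p_1,d_1)\,(p_2,d_2)^\dagger=\big(p_1(X)+p_2(X+d_1-d_2),\;d_1-d_2\big). \]
If this is a power of $t$, then $d_1=d_2$ and $p_1(0)+p_2(0)=0$. All tests succeed, as in Lemma \ref{lem:flat}, so $n\in\mathcal H$. Conversely, if $n\in\mathcal H$, then the run from $\zero$ to $(3,0,0)$ gives a positive power of $t$. Hence $n\in\mathcal H$ if and only if $e$ is the value of a word in the language $Y_0\,\{t^{-1}\}^*$.

Using Lemma \ref{lem:subquot}, we can lift this grammar and append $K^*$, as in Lemma \ref{lem:lift}. It follows that Context-Free Membership is undecidable in every finitely generated virtually nilpotent group which is not virtually $2$-step nilpotent. We do not know what happens in the smallest $2$-step case.

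\begin{quote}
\textbf{Question B.} Is Context-Free Membership decidable in $H_3(\Z)$?
\end{quote}

\end{document}
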